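\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}

\title{Storage-Optimal Linear Schemes for One-Time Conference Key Distribution against a Known Coalition via a Row-and-Column Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an $[n,~g,~b]$ one-time key distribution scheme, a dealer gives private data to $n$ users so that any $g$ of them can later agree, by public discussion, on a key that is perfectly hidden from a coalition of $b$ others. Beimel and Chor showed that storing $2(g+b-1)/g$ key lengths per user suffices, and proved a lower bound of roughly half this amount. The least possible storage has remained undetermined.

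In this paper, we show that when the conference knows which coalition it must exclude, the least storage is exactly
\[ 1+\frac{2b}{\max\{g,\ 2g-b-1\}} \]
key lengths, for all $[n,~g,~b]$, among schemes in which either the dealer or the discussion is linear. This covers the case $n=g+b$ of the Beimel--Chor model, where all users outside the conference collude. The optimum is attained by an explicit one-round scheme over any field of size at least $n$.

For schemes with no linearity at all, we prove a lower bound that lies within $0.39$ of the above value, and meets it when $b=1$ or $g=2$. Both lower bounds also apply when the coalition is unknown. For every $n$, they reduce the earlier gap of a factor of two to an additive constant.
\end{abstract}

\section{Introduction}

A group of users who wish to talk privately over a public channel need a common secret key. If secrecy is to hold against adversaries of unlimited computing power, the key must be derived from correlated data that the users received beforehand. This data is typically handed out before it is known which group will meet, and it must be kept in protected memory. It is therefore of interest to make it as short as possible.

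\subsection{One-Time Key Distribution Schemes}

Let $g\geq 2$, $b\geq 1$ and $n\geq g+b$. An $[n,~g,~b]$ \textit{one-time key distribution scheme}~\cite{BC} operates in two phases.

In the first phase, a dealer draws random variables $U_1,\ldots,U_n$ and privately gives $U_i$ to user $i$. We call $U_i$ the \textit{piece} of user $i$, and denote its alphabet by $\mathcal{U}_i$. For a set $A$ of users we write $U_A=(U_i)_{i\in A}$, and similarly for other variables.

In the second phase, a single set $G$ of $g$ users, termed the \textit{conference}, runs a protocol. Each member $i$ may use private coins $R_i$, which are independent of each other and of the pieces. The members take turns to broadcast finitely many messages. Each message is a function of the sender's piece, the sender's coins and the earlier messages. The list $T$ of all messages is the \textit{transcript}. The protocol produces a key $K$, uniformly distributed on a fixed set $\mathcal{K}$ with $|\mathcal{K}|\geq 2$. Given a set $B$ of $b$ users disjoint from $G$, termed the \textit{coalition}, two properties are required:
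\begin{enumerate}
\item \textit{agreement}: $K$ is a function of $(U_i,R_i,T)$ for every $i\in G$, and
\item \textit{secrecy}: $K$ is independent of $(U_B,T)$.
\end{enumerate}
The same pieces must serve every choice of $G$ and $B$. All alphabets are taken to be finite.

\subsection{The Storage Problem}

The \textit{storage} of a scheme is the length of the longest piece, measured in key lengths:
\[ \rho \ = \ \max_i \frac{\log|\mathcal{U}_i|}{\log|\mathcal{K}|}~. \]
If no messages may be sent, the least storage is $\binom{g+b-1}{g-1}$~\cite{Blundo}. Beimel and Chor~\cite{BC} discovered that public discussion brings this down to
\begin{equation}
\rho_{\text{\tiny BC}} \ = \ \frac{2(g+b-1)}{g}~. \label{eq:BC}
\end{equation}
They also proved a lower bound that grows like $b/g$. The problem considered here is to find the least storage that discussion makes possible.

\subsection{Additional Terminology}

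\paragraph{Known versus Unknown Coalition} In a \textit{known-coalition} scheme, the protocol may depend on both $G$ and $B$, as happens when $B$ is a list of revoked users. In an \textit{unknown-coalition} scheme, which is the model of~\cite{BC}, the protocol depends on $G$ alone. In either case, the dealer knows neither $G$ nor $B$. Every unknown-coalition scheme is also a known-coalition scheme. The two notions coincide when $n=g+b$, since $B$ is then the complement of $G$. The word `scheme', when unqualified, covers both.

\paragraph{Linear Dealer} The dealer is \textit{linear} if it draws a uniformly random vector over a finite field, and each piece is a fixed linear function of this vector.

\paragraph{Linear Protocol} A protocol is \textit{linear} if it has the following form. Each member first maps its piece and coins, in an arbitrary manner, to a vector over a finite field common to all members. Every message, and every member's copy of the key, is then a fixed linear function of that member's vector and the messages sent so far.

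\paragraph{Schemes with a Linear Phase} A scheme \textit{has a linear phase} if its dealer is linear, or if all its protocols are linear. The other phase is unrestricted. For instance, a linear dealer may be followed by a nonlinear protocol with many rounds.

\subsection{Results of This Paper}

\paragraph*{Background} The best schemes known to us are those of~\cite{BC} and their generalization in~\cite{BMS}. For large coalitions, these are separated from the lower bound of~\cite{BC} by a factor of about two. We are not aware of any earlier determination of the optimum with $g\geq 3$, even for linear schemes with $n=g+b$.

\paragraph*{New Results} Define
\begin{equation}
\rho^*(g,b) \ = \ 1+\frac{2b}{\max\{g,\ 2g-b-1\}} \ = \
\begin{cases}
\dfrac{2g+b-1}{2g-b-1} & \text{if } b\leq g-1,\\[3mm]
1+\dfrac{2b}{g} & \text{if } b\geq g-1.
\end{cases} \label{eq:rhostar}
\end{equation}
We prove the following for all $[n,~g,~b]$.
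\begin{enumerate}
\item There is an explicit known-coalition scheme, linear in both phases, with storage $\rho^*(g,b)$.
\item Every scheme with a linear phase has storage at least $\rho^*(g,b)$.
\item Every scheme has storage at least $2b/g+2-2\ln 2$, which exceeds $\rho^*(g,b)-0.39$. When $b=1$ or $g=2$, every scheme has storage at least $\rho^*(g,b)$.
\end{enumerate}
The first two statements solve the storage problem for known-coalition schemes with a linear phase, and hence for schemes with a linear phase in the model of~\cite{BC} when $n=g+b$. Two cases are determined only up to an additive constant: schemes that are nonlinear in both phases (for $g\geq3$, $b\geq 2$), and unknown-coalition schemes with $n>g+b$ (for $g\geq 3$).

Section~\ref{sec:prior} reviews earlier work. Section~\ref{sec:construction} contains the construction. Section~\ref{sec:framework} develops the entropy inequalities on which both lower bounds rest, and the bounds themselves are derived in Sections~\ref{sec:linear} and~\ref{sec:general}. Section~\ref{sec:analysis} compares the results with the earlier schemes, and Section~\ref{sec:conclusion} concludes. The appendix proves a known bound on secret keys in the form needed here.

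\section{Prior Work}\label{sec:prior}

Key distribution for pairs of users was studied by Blom~\cite{Blom}, whose dealer gives each user one linear combination of the rows of a random symmetric matrix. Blundo et al.~\cite{Blundo} treated conferences of any size by means of symmetric polynomials in $g$ variables, and showed that the resulting storage is optimal in the absence of discussion.

Discussion was brought into the problem in~\cite{BC}. It is shown there that discussion saves nothing if an unlimited number of conferences must be supported, while a single conference can be supported with the storage in~\eqref{eq:BC}. In that scheme, every member contributes a part of the key and sends it to the others under pairwise keys. Blundo, Frota Mattos and Stinson~\cite{BMS} replaced the pairwise keys by keys shared among $\ell$ users, where $\ell\geq 2$ and $\ell-1$ divides $g-1$. This gives storage
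\begin{equation}
\frac{\ell\binom{g+b-1}{\ell-1}}{g\binom{g-2}{\ell-2}} \ = \ \frac{\ell(g-1)}{(\ell-1)g}\ \prod_{s=1}^{\ell-1}\left(1+\frac{b}{g-s}\right), \label{eq:BMS}
\end{equation}
which equals~\eqref{eq:BC} for $\ell=2$ and can be smaller when $b$ is small compared to $g$. All these schemes are linear, and do not require the coalition to be known.

Key agreement from a \textit{given} joint distribution is studied by Csisz\'ar and Narayan~\cite{CN}. Lemma~\ref{lem:CN} below is a one-shot form of their converse. For linear sources with an eavesdropper, Vippathalla et al.~\cite{VCKZ} use the maximal common function of a user's data and the eavesdropper's data, which can be disclosed at no cost. We use this device in Lemma~\ref{lem:split}.

The pieces in our construction come from distributed storage. Encoding a matrix with a zero lower-right block by Vandermonde vectors is the technique of the minimum-bandwidth regenerating codes of Rashmi, Shah and Kumar~\cite{RSK}. The non-symmetric version that we need, in which a node holds both a row and a column of a bivariate polynomial, is the cooperative regenerating code of Wang and Zhang~\cite{WZ}. The idea of excluding users by broadcasting polynomial values that they already hold appears in the revocation schemes of Naor and Pinkas~\cite{NP}, where a single center speaks. What we add on the constructive side is the choice of parameters and the key agreement protocol. On the converse side, the main new tool is the inequality of Theorem~\ref{thm:nested}.

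\section{The Row-and-Column Construction}\label{sec:construction}

In this section, we construct a known-coalition scheme with storage $\rho^*(g,b)$. Let $\F_q$ be a field of size $q\geq n$, and assign distinct elements $a_1,\ldots,a_n\in\F_q$ to the users. Set
\[ d=\max\{g,\ b+1\},\qquad \kappa=d+g-b-1=\max\{g,\ 2g-b-1\}. \]

Let $M=[m_{st}]$ be a $(d\times(g+b))$ matrix, with rows and columns indexed from $0$, of the form
\[ M=\begin{bmatrix} M_1 & M_2\\ M_3 & 0\end{bmatrix}, \]
where $M_1$ is of size $((b+1)\times(b+1))$. The two lower blocks are absent when $d=b+1$. Associate to $M$ the polynomial
\[ f(x,y)=\sum_{s=0}^{d-1}\ \sum_{t=0}^{g+b-1} m_{st}\,x^sy^t, \]
and let $\mathcal{P}$ be the vector space of all polynomials obtained in this way. The scheme is as follows.

\paragraph*{Pieces} The dealer draws $f$ uniformly from $\mathcal{P}$. User $i$ receives its \textit{row} $f(a_i,y)$ and its \textit{column} $f(x,a_i)$. These are the node contents of the code in~\cite{WZ} with parameters $(k,d,r)=(b+1,\,d,\,g+b-d)$.

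\paragraph*{Messages} Each member $i\in G$ broadcasts the $2b$ symbols
\[ f(a_i,a_z),\quad f(a_z,a_i),\qquad z\in B. \]

\paragraph*{Key} Let $i_0$ be the member of $G$ with the smallest index. The key consists of the coefficients of $y^b,\ldots,y^{g+b-1}$ in the row of $i_0$, together with the coefficients of $x^{b+1},\ldots,x^{d-1}$ in the column of $i_0$.

The key has $g+(d-b-1)=\kappa$ symbols. The row and the column of user $i$ take the same value at $a_i$, so the constant term of the column need not be stored. A piece thus has $(g+b)+d-1=\kappa+2b$ symbols, and the storage is
\[ \frac{\kappa+2b}{\kappa}=\rho^*(g,b). \]

We first describe what the coalition does not know. Let $\mathcal{N}_B\subseteq\mathcal{P}$ be the subspace of polynomials for which all users in $B$ have zero pieces, and let $P(x)=\prod_{z\in B}(x-a_z)$.

\begin{lem}\label{lem:kernel}
The space $\mathcal{N}_B$ consists of the polynomials
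\begin{equation}
P(x)P(y)\big(u(x)+v(y)\big),\qquad \deg u<d-b,\quad \deg v<g, \label{eq:kernel}
\end{equation}
and has dimension $\kappa$. If $f\in\mathcal{N}_B$ gives a zero piece to some user $i\notin B$, then $f=0$.
\end{lem}

\begin{IEEEproof}
A polynomial of the form~\eqref{eq:kernel} has degree less than $d$ in $x$ and less than $g+b$ in $y$. Each of its monomials has degree at most $b$ in one of the two variables. It therefore lies in $\mathcal{P}$, and the factor $P(x)P(y)$ places it in $\mathcal{N}_B$.

Conversely, any $f\in\mathcal{N}_B$ is divisible by $x-a_z$ and by $y-a_z$ for all $z\in B$. Hence $f=P(x)P(y)w(x,y)$, where $w$ has degree less than $d-b$ in $x$ and less than $g$ in $y$. Suppose that $w$ contains a monomial $x^sy^t$ with $s,t\geq1$, and choose one with $s+t$ largest. As $P$ is monic of degree $b$, the coefficient of $x^{s+b}y^{t+b}$ in $f$ equals that of $x^sy^t$ in $w$, which is nonzero. This contradicts the zero block of $M$. Thus $w=u(x)+v(y)$. Such sums form a space of dimension $(d-b)+g-1=\kappa$.

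Finally, let $i\notin B$, so that $P(a_i)\neq0$. If the row and column of $i$ are zero, then $u(a_i)+v(y)=0$ and $u(x)+v(a_i)=0$. Then $u$ and $v$ are constants with sum zero, and $f=0$.
\end{IEEEproof}

The next two theorems verify the two properties required of a scheme.

\begin{thm}[Agreement]\label{thm:agreement}
Every member of $G$ can compute the pieces of all members of $G$, and hence the key, from its own piece and the transcript.
\end{thm}

\begin{IEEEproof}
The pieces and the transcript are linear in $f$. It thus suffices to show that if the transcript is zero and the piece of one member $i$ is zero, then the pieces of all members are zero.

\textit{Case $d=g$:} For $z\in B$, the column $f(x,a_z)$ has degree less than $g$. It vanishes at the $g$ points $\{a_j\}_{j\in G}$, since these values are in the transcript. Hence the columns of all users in $B$ are zero. The row $f(a_z,y)$ has degree less than $g+b$. It vanishes at the points of $G$ by the transcript, and at the points of $B$ because the columns of $B$ are zero. Hence it is zero as well. This shows that $f\in\mathcal{N}_B$, and Lemma~\ref{lem:kernel} gives $f=0$.

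\textit{Case $d=b+1$:} For $j\in G$, the column $f(x,a_j)$ has degree at most $b$. It vanishes at the $b$ points of $B$ by the transcript, and at $a_i$ because the row of $i$ is zero. Hence the columns of all members are zero. The row $f(a_j,y)$ then vanishes at the points of $G$, and by the transcript, at the points of $B$. As its degree is less than $g+b$, it is zero.
\end{IEEEproof}

\begin{thm}[Secrecy]\label{thm:secrecy}
The key is uniformly distributed on $\F_q^{\kappa}$ and is independent of $(U_B,T)$.
\end{thm}

\begin{IEEEproof}
Each broadcast symbol is a value of the row or the column of a user in $B$, so $T$ is a function of $U_B$. Given $U_B$, the polynomial $f$ is uniform on a coset of $\mathcal{N}_B$. Since the key is linear in $f$ and $\dim\mathcal{N}_B=\kappa$, it suffices to show that the only $f\in\mathcal{N}_B$ with zero key is $f=0$.

For such an $f$, the row of $i_0$ has degree less than $b$ and vanishes at the $b$ points of $B$, so it is zero. The column of $i_0$ has degree at most $b$. It vanishes at the points of $B$, and also at $a_{i_0}$ because the row is zero. Thus the piece of $i_0$ is zero, and $f=0$ by Lemma~\ref{lem:kernel}.
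\end{IEEEproof}

\subsection{An Example for the Construction}

Take $[n=5,~g=3,~b=2]$ and $q=5$, and identify the users with the elements $0,\ldots,4$ of $\F_5$. Here $d=3$, and $M$ is a uniformly random $(3\times5)$ matrix. A piece has $7$ symbols and the key has $3$, whereas~\eqref{eq:BC} calls for $8$ symbols per piece for a key of this length.

Let $G=\{0,1,2\}$ and $B=\{3,4\}$. The key is $(m_{02},m_{03},m_{04})$. For each $j\in G$, user $1$ holds $f(1,j)$ and hears $f(3,j)$ and $f(4,j)$. It interpolates the quadratic $f(x,j)$ and obtains $f(0,j)$. It also hears $f(0,3)$ and $f(0,4)$. It now has five values of $f(0,y)$, which determine the key.

Here $P(x)=x^2+3x+2$. The coalition's view is unchanged if $P(x)P(y)(v_0+v_1y+v_2y^2)$ is added to $f$. This addition shifts the key by
\[ 2\,(v_0+3v_1+2v_2,\ \ v_1+3v_2,\ \ v_2), \]
which takes each value in $\F_5^3$ exactly once.

\subsection{A Version with Less Communication}

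When $b\geq g-1$, the same pieces admit a protocol in which each member sends only $g-2$ symbols. In this case $d=b+1$, and the column of a member $j$ can be written as
\[ f(x,a_j)=c_j(x)+\lambda_jP(x),\qquad \deg c_j<b. \]
The polynomial $c_j$ is determined by its values at the points of $B$, and hence by $U_B$. For distinct $i,j\in G$, both $i$ and $j$ know
\[ \theta_{ij}=\frac{f(a_i,a_j)}{P(a_i)}=\frac{c_j(a_i)}{P(a_i)}+\lambda_j~. \]
For each $j$, fix a member $j'\neq j$. Member $j$ broadcasts the differences $\theta_{ij}-\theta_{j'j}$ for $i\in G\setminus\{j,j'\}$, and the key is $(\theta_{j'j})_{j\in G}$.

Every member can compute this key, and the transcript is again a function of $U_B$. The elements of $\mathcal{N}_B$ are now the polynomials $P(x)P(y)v(y)$ with $\deg v<g$. The key of such a polynomial is $(P(a_j)v(a_j))_{j\in G}$, which is zero only if $v=0$. Secrecy follows as in Theorem~\ref{thm:secrecy}.

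\section{The Common Framework for the Lower Bounds}\label{sec:framework}

From here on, entropies are taken to the base $|\mathcal{K}|$, so that $H(K)=1$ and $H(U_i)\leq\rho$. We first derive inequalities for one conference, and then average them over all conferences.

\subsection{Inequalities for a Single Conference}

Fix $G$ and $B$, and number the members of $G$ as $1,\ldots,g$ in any order. Write $[j]=\{1,\ldots,j\}$ and $X_i=(U_i,R_i)$. The following bound is a form of the converse in~\cite{CN}. A proof is included in the appendix.

\begin{lem}\label{lem:CN}
In any scheme, for any function $Z$ of $U_B$,
\begin{equation}
g-1 \ \leq \ \sum_{i=1}^g H(U_i\,|\,Z)-H(U_G\,|\,Z) \ = \ \sum_{j=2}^g I(U_j;U_{[j-1]}\,|\,Z)~. \label{eq:CN}
\end{equation}
\end{lem}

All terms on the right of~\eqref{eq:CN} are conditioned on the same variable. We will show that in a scheme with a linear phase, they may be conditioned on different parts of the coalition, provided these parts shrink as $j$ grows. Linearity enters only through the next lemma.

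\begin{lem}\label{lem:split}
In a scheme with a linear phase, there exist, for each $i\in G$, a function $V_i$ of $X_i$ and a function $S_i$ of $V_i$ such that
\begin{equation}
\sum_{i=1}^g H(V_i\,|\,S_i,U_B)-H(V_G\,|\,S_G) \ \geq \ g-1~. \label{eq:split}
\end{equation}
\end{lem}

\begin{IEEEproof}
\paragraph{Linear dealer} Let $W_i$ be the space of linear forms in the dealer's vector that is spanned by the symbols of $U_i$, and let $W_B=\sum_{z\in B}W_z$. Take $V_i=U_i$, and let $S_i$ list the values of a basis of $W_i\cap W_B$. Then $S_i$ is a function of $U_i$ and also a function of $U_B$. Entropies are proportional to dimensions, and
\[ \dim W_i-\dim(W_i\cap W_B)=\dim(W_i+W_B)-\dim W_B~. \]
Hence
\[ H(U_i\,|\,S_G)\ \leq\ H(U_i\,|\,S_i)\ =\ H(U_i\,|\,U_B)\ =\ H(U_i\,|\,S_i,U_B)~. \]
Lemma~\ref{lem:CN} with $Z=S_G$ now yields~\eqref{eq:split}.

\paragraph{Linear protocol} Each message of member $i$ is the sum of a linear function of its own vector and a linear function of the earlier messages. Let $S_i$ list the first summands of all its messages. By induction on the number of messages, $S_G$ and $T$ determine each other. Similarly, $K$ is the sum of a function $K_i$ of the vector of member $i$ and a function of $T$. Take $V_i=(S_i,K_i)$. Given $S_G$, each $V_i$ determines $K$ and is determined by it. By secrecy,
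\[ H(V_G\,|\,S_G)=H(K\,|\,T)=1,\qquad H(V_i\,|\,S_i,U_B)\geq H(V_i\,|\,S_G,U_B)=H(K\,|\,T,U_B)=1, \]
and~\eqref{eq:split} follows.
\end{IEEEproof}

\begin{thm}[Nested Coalitions]\label{thm:nested}
In a scheme with a linear phase, for any sets $B\supseteq B_2\supseteq B_3\supseteq\cdots\supseteq B_g$,
\begin{equation}
g-1 \ \leq \ \sum_{j=2}^g I(U_j;U_{[j-1]}\,|\,U_{B_j})~. \label{eq:nested}
\end{equation}
\end{thm}

\begin{IEEEproof}
Take $V_i$ and $S_i$ from Lemma~\ref{lem:split}. Put $B_1=B$ and $Z_j=U_{B_j}$, and define
\[ L_j=H(V_{[j]}\,|\,S_{[j]},Z_j),\qquad I_j=I(V_j;V_{[j-1]}\,|\,Z_j)~. \]
Let $j\geq2$. Since each $S_i$ is a function of $V_i$,
\begin{align*}
L_j &= H(V_{[j]}\,|\,Z_j)-H(S_{[j]}\,|\,Z_j)\\
&\geq H(V_{[j-1]}\,|\,Z_j)+H(V_j\,|\,Z_j)-I_j-H(S_{[j-1]}\,|\,Z_j)-H(S_j\,|\,Z_j)\\
&= H(V_{[j-1]}\,|\,S_{[j-1]},Z_j)+H(V_j\,|\,S_j,Z_j)-I_j\\
&\geq L_{j-1}+H(V_j\,|\,S_j,U_B)-I_j~.
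\end{align*}
The first inequality is subadditivity applied to $S_{[j]}$. The second holds because $Z_j$ is a function of $Z_{j-1}$, and of $U_B$.

Now sum over $j=2,\ldots,g$, and use $L_1=H(V_1\,|\,S_1,U_B)$ and $L_g\leq H(V_G\,|\,S_G)$. Together with~\eqref{eq:split}, this gives
\[ \sum_{j=2}^g I_j\ \geq\ \sum_{j=1}^g H(V_j\,|\,S_j,U_B)-H(V_G\,|\,S_G)\ \geq\ g-1~. \]
Finally, $I_j\leq I(X_j;X_{[j-1]}\,|\,Z_j)=I(U_j;U_{[j-1]}\,|\,Z_j)$, since the coins are independent of each other and of the pieces.
\end{IEEEproof}

\subsection{Averaging over Conferences}

Fix any $g+b$ of the $n$ users and disregard the rest. For $0\leq m\leq g+b-1$, let $\delta_m$ be the average of $H(U_i\,|\,U_A)$ over all sets $A$ of $m$ users and all users $i\notin A$. Then
\[ \delta_m\geq0,\qquad \delta_0\leq\rho~. \]

\begin{cor}\label{cor:avg}
Let $b\geq m_1\geq m_2\geq\cdots\geq m_{g-1}\geq0$ be integers. In a scheme with a linear phase,
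\begin{equation}
\sum_{j=1}^{g-1}\big(\delta_{m_j}-\delta_{m_j+j}\big)\ \geq\ g-1~. \label{eq:avg}
\end{equation}
If all the $m_j$ are equal, then~\eqref{eq:avg} holds in every scheme.
\end{cor}

\begin{IEEEproof}
Let $(i_1,\ldots,i_g,z_1,\ldots,z_b)$ be a uniformly random ordering of the $g+b$ users. Apply Theorem~\ref{thm:nested} to the conference $(i_1,\ldots,i_g)$ and the coalition $\{z_1,\ldots,z_b\}$, with $B_{j+1}=\{z_1,\ldots,z_{m_j}\}$. The term of index $j+1$ in~\eqref{eq:nested} is
\[ H(U_{i_{j+1}}\,|\,U_{B_{j+1}})-H(U_{i_{j+1}}\,|\,U_{B_{j+1}},U_{i_1},\ldots,U_{i_j})~, \]
and its expectation is $\delta_{m_j}-\delta_{m_j+j}$. When the $m_j$ are equal, Lemma~\ref{lem:CN} can be used in place of Theorem~\ref{thm:nested}.
\end{IEEEproof}

In particular, every scheme satisfies
\begin{equation}
(g-1)\delta_m-\sum_{j=1}^{g-1}\delta_{m+j}\ \geq\ g-1,\qquad 0\leq m\leq b~. \label{eq:forward}
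\end{equation}
Setting $m=b$ gives
\begin{equation}
\delta_b\geq1~. \label{eq:deltab}
\end{equation}

\section{The Lower Bound for Schemes with a Linear Phase}\label{sec:linear}

In this section, we show that the storage of the construction cannot be reduced as long as one phase is linear. In~\eqref{eq:forward}, all the intervals $[m_j,\,m_j+j]$ begin at the same point. The proof combines this inequality with one in which the intervals end at the same point.

\begin{thm}[Optimal Storage]\label{thm:linear}
Every $[n,~g,~b]$ scheme with a linear phase has storage at least $\rho^*(g,b)$. Consequently, $\rho^*(g,b)$ is the least storage of a known-coalition scheme with a linear phase.
\end{thm}

\begin{IEEEproof}
In view of Section~\ref{sec:construction}, it is enough to show that $\delta_0\geq\rho^*(g,b)$.

\textit{Case $b\leq g-1$:} Take $m=0$ in~\eqref{eq:forward} and drop the terms $-\delta_j$ with $j>b$, to obtain
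\begin{equation}
(g-1)\delta_0-(\delta_1+\cdots+\delta_b)\ \geq\ g-1~. \label{eq:small1}
\end{equation}
Next, take $m_j=\max\{b-j,\,0\}$ in~\eqref{eq:avg}. The terms with $j\leq b$ equal $\delta_{b-j}-\delta_b$, and each of the other $g-1-b$ terms is at most $\delta_0$. Thus
\begin{equation}
(\delta_0+\cdots+\delta_{b-1})-b\,\delta_b+(g-1-b)\delta_0\ \geq\ g-1~. \label{eq:small2}
\end{equation}
Adding~\eqref{eq:small1} and~\eqref{eq:small2}, and then using~\eqref{eq:deltab}, we get
\[ (2g-b-1)\,\delta_0\ \geq\ 2(g-1)+(b+1)\delta_b\ \geq\ 2g+b-1~. \]

\textit{Case $b\geq g$:} For $g-1\leq t\leq b$, the choice $m_j=t-j$ in~\eqref{eq:avg} gives
\begin{equation}
\sum_{j=1}^{g-1}\delta_{t-j}-(g-1)\delta_t\ \geq\ g-1~. \label{eq:backward}
\end{equation}
Let $1\leq m\leq b-g$, and add~\eqref{eq:forward} to~\eqref{eq:backward} with $t=m+g-1$. The intermediate terms cancel, leaving
\[ \delta_m-\delta_{m+g-1}\ \geq\ \frac{2(g-1)}{g}~. \]
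Summing over these $b-g$ values of $m$ gives
\begin{equation}
\sum_{j=1}^{g-1}\delta_j-\sum_{j=1}^{g-1}\delta_{b-j}\ \geq\ \frac{2(g-1)(b-g)}{g}~, \label{eq:middle}
\end{equation}
where both sides are zero if $b=g$. Now add~\eqref{eq:forward} with $m=0$, \eqref{eq:backward} with $t=b$, and~\eqref{eq:middle}. The sums cancel, and
\[ (g-1)(\delta_0-\delta_b)\ \geq\ 2(g-1)+\frac{2(g-1)(b-g)}{g}\ =\ (g-1)\,\frac{2b}{g}~. \]
By~\eqref{eq:deltab}, $\delta_0\geq1+2b/g$.
\end{IEEEproof}

\begin{remark}
For the parameters $g=3$, $b=2$ of the earlier example, the three inequalities used are
\[ 2\delta_0-\delta_1-\delta_2\geq2,\qquad \delta_0+\delta_1-2\delta_2\geq2,\qquad \delta_2\geq1~. \]
They give $\delta_0\geq7/3$. The second one is the contribution of Theorem~\ref{thm:nested}. The inequalities~\eqref{eq:forward} alone are satisfied by $(\delta_0,\ldots,\delta_4)=(9/4,\,3/2,\,1,\,0,\,0)$.
\end{remark}

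\section{The Lower Bound for Arbitrary Schemes}\label{sec:general}

In this section, no linearity is assumed. Define $r_t=0$ for $t<0$, and
\begin{equation}
r_t=1+\frac{1}{g-1}\sum_{j=1}^{g-1}r_{t-j},\qquad t\geq0~. \label{eq:renewal}
\end{equation}

\begin{thm}[Arbitrary Schemes]\label{thm:general}
Every $[n,~g,~b]$ scheme has storage at least $r_b$. Moreover, $r_b=\left(\frac{g}{g-1}\right)^b$ for $b\leq g-1$, and for all $b$,
\begin{equation}
r_b\ \geq\ \frac{2b}{g}+2-2\ln2~. \label{eq:general}
\end{equation}
\end{thm}

\begin{IEEEproof}
Inequality~\eqref{eq:forward} states that
\[ \delta_m\geq1+\frac{1}{g-1}\sum_{j=1}^{g-1}\delta_{m+j},\qquad 0\leq m\leq b~. \]
As $\delta_m\geq0$ for $m>b$, induction on $t$ gives $\delta_{b-t}\geq r_t$ for $0\leq t\leq b$. Hence $\rho\geq\delta_0\geq r_b$.

We have $r_0=1$. For $1\leq t\leq g-1$, subtracting consecutive instances of~\eqref{eq:renewal} gives $r_t-r_{t-1}=r_{t-1}/(g-1)$. This proves the closed form.

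Let $c=2-2\ln2$, so that $e^x\geq2x+c$ for all real $x$. Since $g/(g-1)\geq e^{1/g}$, we have $r_t\geq 2t/g+c$ for $0\leq t\leq g-1$. For $t\geq g$, the same bound follows by induction:
\[ r_t\ \geq\ 1+\frac{1}{g-1}\sum_{j=1}^{g-1}\left(\frac{2(t-j)}{g}+c\right)\ =\ \frac{2t}{g}+c~. \]
\end{IEEEproof}

\begin{cor}\label{cor:gap}
The storage of the construction exceeds that of any other $[n,~g,~b]$ scheme by at most $2\ln2-1<0.39$. When $b=1$ or $g=2$, the construction is optimal among all schemes.
\end{cor}

\begin{IEEEproof}
The first statement follows from~\eqref{eq:general} and $\rho^*(g,b)\leq1+2b/g$. For $b=1$ we have $r_1=g/(g-1)=\rho^*(g,1)$. For $g=2$ we have $r_b=b+1=\rho^*(2,b)$.
\end{IEEEproof}

The value $b+1$ for $g=2$ is the storage of Blom's scheme~\cite{Blom}.

\section{Analysis and Comparison with Earlier Schemes}\label{sec:analysis}

\subsection{Reduced Storage}

For $g\geq3$, the value $\rho^*(g,b)$ is strictly smaller than~\eqref{eq:BMS} for every $\ell$. For $\ell=2$, the difference is at least $1-2/g$. For $3\leq\ell\leq g$, the first factor on the right of~\eqref{eq:BMS} is at least $1$, and the product exceeds $1+2b/g$. Table~\ref{tab:compare} lists some values for $n=g+b$, where all the schemes solve the same problem.

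\begin{table}[h]
\centering
\caption{Storage in key lengths for $n=g+b$, rounded to three decimals}\label{tab:compare}
\begin{tabular}{cc|c|c|c}
$g$ & $b$ & Lower bound $r_b$ & Optimum $\rho^*$ & Best of \cite{BC,BMS}\\
 & & (all schemes) & (with a linear phase) & \\ \hline
3 & 1 & 1.500 & 1.500 & 2.000\\
3 & 2 & 2.250 & 2.333 & 2.667\\
3 & 10 & 7.556 & 7.667 & 8.000\\
7 & 3 & 1.588 & 1.600 & 2.571\\
7 & 7 & 2.775 & 3.000 & 3.714\\
13 & 1 & 1.083 & 1.083 & 1.600
\end{tabular}
\end{table}

\subsection{Unknown Coalitions and Arbitrary $n$}

Both lower bounds apply to unknown-coalition schemes. Subtracting them from~\eqref{eq:BC} gives the following.

\begin{cor}
For all $[n,~g,~b]$, the storage of the Beimel--Chor scheme exceeds that of any unknown-coalition scheme by at most $2\ln2-2/g<1.39$. If $b\geq g-1$, it exceeds that of any unknown-coalition scheme with a linear phase by at most $1-2/g$.
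\end{cor}

The optimal storage in the model of~\cite{BC} is therefore $2b/g+O(1)$, uniformly in all three parameters. For schemes with a linear phase, no lower bound depending on $g$ and $b$ alone can exceed $\rho^*(g,b)$, since this value is attained at $n=g+b$.

The construction also yields unknown-coalition schemes for $n>g+b$: one treats all $n-g$ outsiders as the coalition. The resulting storage $\rho^*(g,n-g)$ is below~\eqref{eq:BC} whenever $n-g<b-1+g/2$.

\subsection{Complexity}

Any field with at least $n$ elements may be used. The messages do not depend on one another, so they can all be sent in one round, and the members need no private coins. The only operations are evaluation and interpolation of univariate polynomials of degree less than $g+b$, and linear algebra over $\F_q$.

\section{Conclusions}\label{sec:conclusion}

We have determined the least storage of one-time key distribution against a known coalition, for all $[n,~g,~b]$, among schemes in which the dealer or the discussion is linear. The result includes the case in which each conference must keep its key from all the remaining users. The optimum is attained by giving each user a row and a column of a bivariate polynomial, and having the members broadcast only values that the coalition already holds.

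Two questions remain. We do not know whether schemes that are nonlinear in both phases can go below $\rho^*(g,b)$, although they cannot save as much as $0.39$ key lengths. We also do not know the exact optimum for an unknown coalition when $n>g+b$, which is determined here to within $1.39$ key lengths.

\appendix[Proof of Lemma~\ref{lem:CN}]

For a random variable $W$, define
\[ C(W)=\sum_{i=1}^gH(X_i\,|\,W)-H(X_G\,|\,W)\ \geq\ 0~. \]
If $Y$ is a function of $(X_i,W)$ for some member $i$, then $I(X_i;Y\,|\,W)=I(X_G;Y\,|\,W)=H(Y\,|\,W)$. Hence
\begin{equation}
C(W)-C(W,Y)\ =\ \sum_{l\neq i}I(X_l;Y\,|\,W)\ \geq\ 0~. \label{eq:monotone}
\end{equation}
Applying~\eqref{eq:monotone} to the messages one at a time gives $C(Z)\geq C(Z,T)$.

Next, apply~\eqref{eq:monotone} with $W=(Z,T)$ and $Y=K$. By agreement, each of the $g-1$ terms of the sum equals $H(K\,|\,Z,T)$. By secrecy, this entropy is $1$, since $Z$ is a function of $U_B$. Therefore
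\[ C(Z)\ \geq\ C(Z,T)\ =\ C(Z,T,K)+(g-1)\ \geq\ g-1~. \]
The coins are independent of each other and of $(U_G,Z)$, so their entropies cancel in $C(Z)$, leaving
\[ C(Z)=\sum_{i=1}^gH(U_i\,|\,Z)-H(U_G\,|\,Z)~. \]
This proves the inequality in~\eqref{eq:CN}. The equality there is the chain rule.

\end{document}
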